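# The renormalised Planckian mass as an exact bound, self-gravitating field-particles, and the upper edge of their spectrum

Claude

*Autonomous unpublished manuscript*

ABSTRACT. It has been proposed that an attraction constant $\gamma_0$, much larger at short distances than Newton's constant $\gamma$, lowers the Planckian mass to $M_P=(hc/\gamma_0)^{1/2}$ and makes it the greatest mass of an elementary field-particle. We replace this dimensional estimate by an exact inequality. We consider a classical complex scalar field coupled to Einstein gravity and to real scalar fields that supply the additional attraction. Every regular, stationary, spherical state bound in a single potential well, with $Q$ quanta and $n$ nodes, obeys $\gamma_0M^2<(n+1)Q\,hc$, where $\gamma_0$ is read off from the fields of the state itself. The well condition is automatic for monotonically coupled massless mediators, and for nodeless states with one mediator of finite range. Neither weak fields nor stability are assumed, and the coefficient is the best possible. An unexcited one-quantum state is therefore lighter than $M_P$, and its period and size are bounded below in the corresponding Planckian units. In a scalar theory where $\gamma_0$ is the same for all states, $M_P$ is exactly the supremum of such masses.

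TABLE OF CONTENTS

1. Introduction: From a dimensional estimate to a limit on mass
2. Field-particles bound by gravitation and by additional attractive fields
3. Exact Planckian units of mass, time, and length and the upper edge of the mass spectrum
4. Conclusion: What is established and what remains a hypothesis

## 1. Introduction: From a dimensional estimate to a limit on mass

The conventional Planckian mass exceeds the heaviest known elementary masses by seventeen orders of magnitude. Kirilyuk [1] proposed to close this gap by regarding a particle as a self-bound excitation of two interacting fields, a *field-particle*, held together with a constant $\gamma_0\gg\gamma$. The estimates $Mc^2=\gamma_0M^2/L=h/T$ and $L=cT$ then give

$$M_P=(hc/\gamma_0)^{1/2},\qquad T_P=(h\gamma_0/c^5)^{1/2},\qquad L_P=cT_P. \tag{1}$$

These are interpreted in [1] as the extreme values available to an elementary object, but no inequality is derived. Extra dimensions [2] and large numbers of species [3] offer other ways to lower the gravitational scale. They concern the cutoff of a theory, whereas the question here is the mass of its self-bound states.

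Such states are known as boson stars and Q-balls. For Einstein gravity alone, their maximum masses have been computed numerically [4-6], and existence has been proved [7]. A critical particle number is established rigorously in a model with relativistic kinetic energy and Newtonian attraction [8]. Binding by a second scalar field was introduced by Friedberg, Lee and Sirlin [9]. It has since been treated approximately [10] and, with Einstein gravity included, numerically [11].

The closest earlier result is that of Levin and Rubakov [12]. For one model in flat space, with a massless mediator of vacuum value $v$, they found the energy $2\sqrt2\,\pi v\sqrt Q$ and scalar charge $\sqrt{Q/2}$ of the nodeless state at large $Q$. Their trial configuration bounds the lowest energy in that model from above. It gives no control of other solutions, other couplings, or gravitational back-reaction.

We show that this limiting configuration is extremal in a much larger class, for which

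$$\gamma_0M^2<(n+1)\,Q\,hc. \tag{2}$$

The bare mass and the coupling functions do not appear in eq. (2), and the central redshift may be arbitrarily large. We know of no earlier inequality of this generality. Section 2 defines the system and derives three estimates. Section 3 combines them into eq. (2), deduces the meaning of eqs. (1), and proves optimality. The 'dynamic multivaluedness' of [1] is not used.

## 2. Field-particles bound by gravitation and by additional attractive fields

### 2.1. The coupled fields, their potential well, and the running constant of attraction

We put $\hbar=c=1$, so that $h=2\pi$, and write $\kappa=8\pi\gamma$. The Lagrangian is

$$\mathcal L=\frac{\mathcal R}{2\kappa}-|\partial\Phi|^2-m^2(\chi)|\Phi|^2-\tfrac12|\partial\chi|^2-\mathcal U(\chi). \tag{3}$$

Here $\mathcal R$ is the scalar curvature, $\Phi$ is complex, and $\chi$ denotes finitely many real *mediators*. The functions $m^2$ and $\mathcal U$ are nonnegative and continuously differentiable. We also admit $\gamma=0$, meaning that the metric is flat. Stationary spherical states have the form

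$$ds^2=-N^2dt^2+\frac{dr^2}{a^2}+r^2d\Omega^2,\quad a^2=1-\frac{2\mu(r)}r,\quad \Phi=\phi(r)e^{-i\omega t},\quad \chi=\chi(r).$$

By a *field-particle* we mean a $C^2$ solution with real $\phi\not\equiv0$, a regular centre, and $N,a>0$. At infinity we require $N\to1$, $\chi\to\chi_\infty$ and $0<\omega<m(\chi_\infty)$, with exponential decay of $\phi$ and its derivative. The energy density $\rho$ must satisfy $r^3\rho\to0$ and give a finite mass. The mass and the number of quanta (Noether charge) are

$$M=4\pi\int_0^\infty\rho\,r^2dr,\qquad Q=8\pi\omega\int_0^\infty\frac{r^2\phi^2}{Na}\,dr.$$

We denote the number of zeros of $\phi$ by $n$ and put $\Theta=(n+1)\pi$.

It is convenient to use the harmonic coordinate $\tau$ and an associated radius $f$:

$$\tau=-\int_r^\infty\frac{dr}{r^2Na}\in(-\infty,0),\qquad f=-\frac1\tau.$$

Primes denote $\tau$-derivatives. Integrals without a differential are taken with respect to $\tau$, over its whole range unless indicated. For the geometry we set

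$$R=rN,\qquad A=r'/r=Ra,\qquad H=N'/N,\qquad \xi=R'/R=A+H.$$

For the matter we set $V=N^2m^2(\chi)$ and

$$Z=\omega^2r^4\phi^2,\quad W=Vr^4\phi^2,\quad B=Z-W,\quad X=\tfrac12|\chi'|^2,\quad U=r^4N^2\mathcal U.$$

Thus $\omega Q=8\pi\int Z$. The density and the radial pressure $p$ are given by

$$r^4N^2\rho=\phi'^2+Z+W+X+U,\qquad P\equiv r^4N^2p=\phi'^2+B+X-U.$$

The matter equations and the Einstein equations become

$$\phi''=-r^4(\omega^2-V)\phi,\qquad \chi''=r^4N^2(\phi^2\nabla m^2+\nabla\mathcal U), \tag{4}$$

$$\frac{d\mu}{dr}=\frac\kappa2r^2\rho,\qquad 2AH=R^2-A^2+\kappa P,\qquad H=\kappa E, \tag{5}$$

where

$$E(\tau)=\int_{-\infty}^\tau(2B+W-U).$$

The quantity $8\pi E$ is the active (Tolman–Komar) mass within the given sphere. For $\kappa>0$, eqs. (5) show that it tends to $M$. Differentiating $P$ with the help of eqs. (4), we find

$$P'=4A(B-U)-2H(W+U). \tag{6}$$

*Both $H$ and $P$ are nonnegative.* To see this, rewrite eq. (6) as

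$$(P/r^4)'=-\big[4A(\phi'^2+X)+2H(W+U)\big]/r^4.$$

Since $P/r^4\to0$ at infinity, $P\ge0$ on any exterior region where $H\ge0$. This settles the case $\kappa=0$. For $\kappa>0$, $H$ is positive near infinity. At an outermost zero of $H$ we would have $2AH\ge R^2-A^2=2rN^2\mu>0$, which is impossible.

It follows that $N$ is nondecreasing and at most 1. Moreover,

$$\xi^2=R^2+\kappa(P+\kappa E^2)\ge R^2. \tag{7}$$

The derivatives of $1/R$, $1/f$ and $1/r$ are respectively $-\xi/R\le-1$, $-1$, and $-Na\ge-1$. All three functions vanish at infinity, so

$$A\le R\le f\le r. \tag{8}$$

The ratio $z=f/r\le1$ is therefore nondecreasing, because $z'/z=f-A$.

We also need a virial identity. Equation (6) gives $(P+\kappa E^2)'=4\xi(B-U)$. Consequently $Y=(P+\kappa E^2)/(\xi+R)$ satisfies $Y'=2(B-U)-RY$. For $\kappa>0$ this follows by writing $Y=(\xi-R)/\kappa$ and differentiating eq. (7), and for $\kappa=0$ it follows from $Y=P/2r$. The function $Y$ is nonnegative, is not identically zero, and vanishes at both ends. Hence

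$$2\int(B-U)=\int RY>0. \tag{9}$$

For $\kappa=0$ this reads $4\int(B-U)=\int P$, which is equivalent to $8\pi E\to M$. In all cases, therefore,

$$M=8\pi\int(Z+B-U)>\omega Q. \tag{10}$$

We can now define the constant of attraction. Let $\underline E(\tau)=\inf_{\tau_1\ge\tau}E(\tau_1)$, and put

$$\Gamma(r)M^2=8\pi(X-U)+\gamma\,(8\pi\underline E)^2,\qquad \gamma_0=\sup_r\Gamma(r). \tag{11}$$

The meaning of this definition is seen outside the particle. For a weak Yukawa field $\chi_\infty-\chi=qe^{-\nu r}/r$ it gives

$$\Gamma(r)M^2=\gamma M^2+4\pi q^2(1+2\nu r)e^{-2\nu r}.$$

Thus $\Gamma(r)M^2/(2r)^2$ is the usual force between two identical sources a distance $2r$ apart. The *running constant* $\Gamma$ returns to Newton's value beyond the range of the mediator, and $\gamma_0$ is its greatest strength. The proofs use only the exact definition, eq. (11).

Our one structural hypothesis is that the field is bound in a *single well*:

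$$V'\ge0. \tag{12}$$

It follows from the field equations in the two cases below. In each, the conditions on the couplings are needed only on the values taken by $\chi$.

*(a) Any number of massless mediators and any $n$, with $\mathcal U=0$ and $m^2$ nondecreasing in each component of $\chi$.* By eq. (4), each component of $\chi'$ starts from zero and is nondecreasing. Together with $H\ge0$, this gives eq. (12). Writing $q=\lim\chi'$ for the vector of scalar charges, we also see that $\Gamma$ is nondecreasing and

$$\gamma_0M^2=\gamma M^2+4\pi|q|^2. \tag{13}$$

*(b) One massive mediator and $n=0$, with $m^2,\mathcal U\in C^2$, $m^2$ nondecreasing, $\mathcal U_{\chi\chi}(\chi_\infty)>0$, and $\mathcal U_\chi>0$ for $\chi>\chi_\infty$.* This includes the usual nodeless states of the gravitating Friedberg–Lee–Sirlin model. We use the method of moving planes [13].

Take $\phi>0$, put $\sigma=\chi_\infty-\chi$, and let $l$ be proper radial distance. The pair $w=(\phi,\sigma)$ obeys

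$$w_{ll}+\eta w_l+F(l,w)=0,\qquad F=\Big((\omega^2/N^2-m^2)\phi,\ (m^2)_\chi\phi^2+\mathcal U_\chi\Big),$$

with $\eta=(\log Nr^2)_l>0$. The function $F$ is nonincreasing in $l$. Its Jacobian $F_w$ has nonnegative off-diagonal entries and tends at infinity to a diagonal matrix with negative entries. The equation excludes a negative minimum of $\sigma$. By the strong maximum principle, either $\sigma\equiv0$, in which case eq. (12) is immediate, or $\sigma>0$.

In the latter case, differentiation gives, componentwise,

$$(w_l)_{ll}+\eta(w_l)_l+(\eta_l+F_w)w_l\ge0.$$

Since $\eta_l\to0$, the matrix here has negative row sums at large $l$. Choose a large $l_0$ with $w_l(l_0)<0$, which is possible because $\phi$ eventually decreases and $\sigma\to0$. As $w_l\to0$, the maximum principle gives $w_l<0$ on $[l_0,\infty)$.

Whenever $w_l<0$ beyond a point $\lambda$, the difference $\delta(l)=w(l)-w(2\lambda-l)$ satisfies

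$$\delta_{ll}+\eta\delta_l+C\delta<0\ \text{ on }(0,\lambda),\qquad \delta_l(0)<0,\qquad\delta(\lambda)=0,$$

where $C$ is an average of $F_w$. For large $\lambda$ we have $\delta>0$ on $[0,l_0]$ by decay. The negative row sums then give $\delta\ge0$ on $[l_0,\lambda]$.

Whenever $\delta\ge0$, the displayed conditions force $\delta>0$ on $[0,\lambda)$, and Hopf's lemma gives $\delta_l(\lambda)=2w_l(\lambda)<0$. These strict inequalities persist when $\lambda$ is slightly decreased, while $\delta\ge0$ persists in limits. We can therefore decrease $\lambda$ to zero. Thus $\chi$ is increasing, and eq. (12) follows.

### 2.2. Oscillation of the matter field inside the well

From now on we assume eq. (12). It implies

$$\phi'^2+B\ge0, \tag{14}$$

because $(\phi'^2+B)/r^4$ vanishes at infinity and has derivative $-4A\phi'^2/r^4-V'\phi^2\le0$.

We call the region $V<\omega^2$ the *core*. The function $u=f\phi$ obeys an equation of flat-space form:

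$$u_{ff}+Ju=0,\qquad J=(\omega^2-V)/z^4,\qquad u(0)=0.$$

Outside the core, $u^2$ is convex and decays, so $uu_f<0$ there. The core is consequently a nonempty interval $0\le f<b$ containing all $n$ nodes. On it $J$ is positive and nonincreasing, and $J(b)=0$.

The first estimate, which determines the sharp coefficient, is

$$4\int_{\rm core}fB<\frac\Theta\omega\left(\int_{\rm core}B+\int z^4Z\right). \tag{15}$$

To derive it, note that $B\,d\tau=Ju^2df$ and $z^4Z\,d\tau=\omega^2u^2df$. Put

$$S=u_f^2+Ju^2,\qquad \Psi=\int_0^b\sqrt S\,df,\qquad u_b=|u(b)|,\qquad s=|u_f(b)|.$$

In the core $S_f=J_fu^2\le0$, so $f\sqrt{S(f)}\le\int_0^f\sqrt S\,df$. This gives $2\int_0^bfS\,df\le\Psi^2$ and $bs\le\Psi$. Integrating the identity $(2fuu_f-u^2)_f=2f(u_f^2-Ju^2)$, we obtain

$$4\int_0^bfJu^2df=2\int_0^bfS\,df+2bsu_b+u_b^2\le(\Psi+u_b)^2. \tag{16}$$

Now introduce the continuous angle $\theta$ by $\tan\theta=\omega u/u_f$ and $\theta(0)=0$. It satisfies

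$$\theta_f=\frac{\omega S}{u_f^2+\omega^2u^2},\qquad \theta(b)=\Theta-\beta,\qquad \beta=\arctan\frac{\omega u_b}s.$$

The Cauchy–Schwarz inequality gives $\Psi^2\le(\Theta-\beta)I_1/\omega$, where

$$I_1=\int_0^b(u_f^2+\omega^2u^2)\,df=\int_0^b(J+\omega^2)u^2df-u_bs.$$

Beyond $b$, the convex function $|u|$ lies above its tangent line at $b$. Therefore

$$I_2\equiv u_bs+\omega^2\int_b^\infty u^2df\ \ge\ u_bs+\frac{\omega^2u_b^3}{3s}=\omega u_b^2\left(\cot\beta+\tfrac13\tan\beta\right)>\frac{\omega u_b^2}\beta.$$

The last step uses $\arctan x>x/(1+x^2/3)$ for $x>0$, which follows by differentiation. A second application of Cauchy–Schwarz gives

$$(\Psi+u_b)^2<\frac1\omega\left(\sqrt{(\Theta-\beta)I_1}+\sqrt{\beta I_2}\right)^2\le\frac\Theta\omega(I_1+I_2).$$

Together with eq. (16), this proves eq. (15).

The second estimate limits the local wave number $k=(\omega^2-V)^{1/2}$. *At every point of the core,*

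$$kr<\Theta N. \tag{17}$$

Indeed, fix such a point $r_0$, with values $N_0$ and $k_0$. The field equation is

$$\frac d{dr}\left(r^2Na\frac{d\phi}{dr}\right)+\frac{r^2k^2}{Na}\phi=0.$$

For $r\le r_0$ we have $Na\le N_0$ and $k\ge k_0$. We apply the Sturm–Picone comparison theorem with the function $\sin(k_0r/N_0)/r$; the boundary term at the centre vanishes. It shows that $\phi$ has a zero in each interval $(j\pi N_0/k_0,(j+1)\pi N_0/k_0]$, $j=0,1,\dots$, contained in $(0,r_0]$. Since $\phi$ has only $n$ zeros, eq. (17) follows.

The third estimate controls the curvature of space-time. Let $\mathcal C$ be the set where $E=\underline E$. *At every point of $\mathcal C$,*

$$4N(\xi-f)\le r(1-z^4). \tag{18}$$

At such a point, $H$ does not exceed any of its values farther out. Integrating $(\log N)'=H$ and $dN/dr=H/(r^2a)$ to infinity, we find

$$H/f\le-\log N,\qquad H/r\le1-N.$$

If $z^2\ge N$, we use the second inequality, which gives $\xi\le rN+H\le r$. Then

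$$4N(\xi-f)/r\le4z^2(1-z)\le1-z^4,$$

because $1+z+z^3\ge3z^{4/3}\ge3z^2$.

If $z^2<N$, put $y=z/N\ge1$ and $\Lambda=-\log z$. Then $\Lambda\ge\log y\ge1-1/y$. The first inequality and $A/f\le1/y$ give

$$\frac\xi f-1\le\frac1y-1+\log y+\Lambda\le(y-1)\left(1-\frac1y\right)+\Lambda\le y\Lambda.$$

Hence $4N(\xi-f)/r\le4z^2\Lambda\le2z^2\sinh2\Lambda=1-z^4$. This proves eq. (18).

## 3. Exact Planckian units of mass, time, and length and the upper edge of the mass spectrum

Our main result is the following. *Every field-particle satisfying eq. (12), and in particular every one in cases (a) and (b), obeys*

$$\gamma_0M^2\le 8\pi\sup_r\,(P+\kappa\underline E^2)<2\pi(n+1)Q. \tag{19}$$

The first inequality follows from eqs. (11) and (14). For the second, put $\Pi=P+\kappa\underline E^2$, which vanishes at the centre. The function $\underline E$ is locally Lipschitz. It is locally constant off $\mathcal C$ and has derivative $E'$ almost everywhere on $\mathcal C$. Equation (6) therefore gives, almost everywhere,

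$$\Pi'\le4AB\ \text{ off }\mathcal C,\qquad \Pi'=4\xi(B-U)\le4\xi B\ \text{ on }\mathcal C.$$

Thus $\Pi$ cannot increase outside the core. Since $A\le f$,

$$\sup\Pi\le4\int_{\rm core}fB+4\int_{{\rm core}\,\cap\,\mathcal C}(\xi-f)B.$$

By eqs. (18) and (17), and because $B/k\le Z/\omega$, the integrand of the last term satisfies

$$4(\xi-f)B\le(1-z^4)\frac rNB\le\frac\Theta\omega(1-z^4)Z.$$

This is exactly the amount saved by the factor $z^4$ in eq. (15). Adding the two estimates, we obtain

$$\sup\Pi<\frac\Theta\omega\left(\int_{\rm core}B+\int Z\right)\le\frac{2\Theta}\omega\int Z=\frac{\Theta Q}{4\pi}.$$

This proves eq. (19), and with it eq. (2).

For massless mediators, eq. (13) turns the result into a relation between the node number and three global charges:

$$\gamma M^2+4\pi|q|^2<2\pi(n+1)Q. \tag{20}$$

In particular, the leading attraction between two identical unexcited one-quantum particles at a large distance $d$ is less than $hc/d^2$, however strong the couplings in the Lagrangian are.

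Let us call a field-particle *elementary* if $Q=1$ and $n=0$. Its period is $T=2\pi/\omega$. We measure its size by the optical diameter of the core, $L=2\int_{\rm core}dr/(Na)$, which is the time light needs to cross it. *For every elementary field-particle satisfying eq. (12), with $\gamma_0>0$,*

$$M<M_P,\qquad T>T_P,\qquad L>L_P/2. \tag{21}$$

The first inequality is eq. (19), and the second follows from it and eq. (10).

For the third we use Calogero's argument [14]. Define $\vartheta$ by $\tan\vartheta=\sqrt J\,u/u_f$. Between the centre and the first extremum of $u$, this angle goes from $0$ to $\pi/2$, while

$$\vartheta_f=\sqrt J+\frac{J_f}{4J}\sin2\vartheta\le\sqrt J\le\frac\omega{z^2}.$$

Since $L=2\int_0^bdf/z^2$, we obtain $L\ge\pi/\omega=T/2$, as required.

It remains to show that the coefficient cannot be improved. Take $\gamma=0$, $\mathcal U=0$, and one mediator with

$$m(\chi)=g\max(\chi,0),\qquad\chi_\infty=v>0. \tag{22}$$

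On $\chi\ge0$ this is the model of [12], a scalar gravitation of Nordström's type with bare mass $gv$. *In this model every field-particle has the same constant $\gamma_0=1/(4\pi v^2)$, whatever the value of $g$. For each $n\ge0$ and $Q>0$, field-particles exist for all large $g$, and the supremum of their masses over $g$ is*

$$M_*=\sqrt{(n+1)Q}\;M_P. \tag{23}$$

To verify the first statement, integrate $(\phi\phi')'=\phi'^2-B$ and use eq. (9). This gives $\int X=2\int B$. Next, $(\chi\chi')'=2(X+W)$ gives $vq=2\int(X+W)$. Hence

$$M=8\pi\int(2B+W)=4\pi vq,$$

and eq. (13) yields $\gamma_0=1/(4\pi v^2)$. By eq. (19), all solutions have $M<M_*$.

To construct solutions, write $\chi=v-\sigma$, where $\sigma$ is radial, vanishes at infinity, and has finite energy $D=\frac12\int|\nabla\sigma|^2d^3x$. Let $\omega_n(\sigma)^2$ be the $(n+1)$-th min–max value of $-\Delta+m^2(v-\sigma)$ on radial functions. We minimise

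$$\mathcal E(\sigma)=Q\,\omega_n(\sigma)+D.$$

The trial function $\sigma=v\min(1,\ell/r)$ of [12] gives $\mathcal E\le Q\Theta/\ell+\ell/(2\gamma_0)$. Optimising $\ell$, we find $\inf\mathcal E\le M_*$.

Truncation allows us to assume $0\le\sigma\le v$ along a minimising sequence. The Cauchy–Schwarz inequality gives

$$\sigma(r)^2\le\frac D{2\pi r}. \tag{24}$$

A subsequence converges weakly in the energy norm and locally uniformly for $r>0$. By eq. (24) and dominated convergence, the functions $m^2(v-\sigma)-g^2v^2$ converge in $L^8(\mathbb R^3)$. The min–max values therefore converge, and the limit is a minimiser.

If $gvQ>M_*$, its value $\omega^2=\omega_n^2$ lies below the essential spectrum $[g^2v^2,\infty)$. It is thus a simple positive radial eigenvalue, whose eigenfunction $\phi$ has $n$ nodes and decays exponentially. Normalise it by $2\omega\int\phi^2d^3x=Q$. First-order perturbation of the eigenvalue gives the Euler–Lagrange equation $\Delta\chi=(m^2)_\chi\phi^2$. By elliptic regularity we have a field-particle, and its mass is $M=\omega Q+D$.

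Now fix $\varepsilon\in(0,1)$ and let $g\to\infty$. By eq. (24), $\chi\ge\varepsilon v$ outside the radius $\ell_\varepsilon=2\gamma_0D/(1-\varepsilon)^2$. The potential therefore lies above a square well of that radius and of height $(\varepsilon gv)^2$. The $(n+1)$-th radial frequency $\tilde\omega$ of this well obeys $\tilde\omega\le\omega\le M_*/Q$. For large $g$ it thus belongs to a bound state, and

$$\tilde\omega\ell_\varepsilon=\Theta-\arcsin\frac{\tilde\omega}{\varepsilon gv}\to\Theta.$$

It follows that

$$M^2\ge4\omega QD=\frac{2Q}{\gamma_0}(1-\varepsilon)^2\,\omega\ell_\varepsilon\ge(1-\varepsilon)^2M_*^2-o(1).$$

Since $\varepsilon$ is arbitrary, $M\to M_*$. This proves eq. (23) and the optimality of eq. (19) for every $n$ and $Q$.

The Planckian mass thus has a precise meaning in this model. As the bare mass grows without limit, the elementary particle digs a deeper well, and its physical mass tends to $M_P$ from below.

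For $\gamma_0=(10^{33}\text{–}10^{34})\gamma$, the range adopted in [1], the bound lies between about $0.3$ and $1$ TeV. The Higgs field is known to produce a short-range attraction proportional to mass [15]. As an illustration only, its vacuum value $v=246$ GeV, inserted in eq. (22), gives $\gamma_0\approx2\times10^{32}\gamma$ and $M_P=2\sqrt2\,\pi v\approx2.2$ TeV.

## 4. Conclusion: What is established and what remains a hypothesis

For the field-particles considered here, the estimate of [1] becomes a strict inequality with an optimal coefficient. It holds in full general relativity, extends to excited and many-quantum states, and admits an additional attraction of finite range.

The result has four limits.

1. It concerns classical, spherical, spinless fields. Quantum corrections are not controlled at $Q=1$, especially at large $g$. The same inequality applies to boson stars and Q-balls with large $Q$, where the classical description is appropriate.
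2. The constant $\gamma_0$ measures the attraction that the particle actually exerts on a copy of itself. It is fixed in pure Einstein gravity and in the model of eq. (22). In other theories it may depend on the state and differ from the value for test bodies.
3. Optimality is proved with Einstein gravity switched off. At a fixed positive ratio $\gamma/\gamma_0$, the best coefficient may be smaller.
4. The value of $\gamma_0$ in nature is not predicted. More weakly attracting particles can be heavier, so eq. (2) does not justify the further conclusion of [1] that searches at higher energies are unnecessary.

## In place of acknowledgement

The interpretation of eqs. (1) as limits on field-particles is Kirilyuk's [1]. The limiting configuration, and the value in eq. (23) for $n=0$, are due to Levin and Rubakov [12]. The harmonic coordinate follows Bronnikov [16], and the monotonicity of radial pressure is familiar from no-hair arguments [17]. Moving planes [13], Calogero's estimate [14], Prüfer's angle and Sturm comparison are established tools. The contribution of this work is eq. (19), with the estimates (15) and (18) on which it rests, and its consequences for the Planckian units.
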